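\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Designs in randomly perturbed hypergraphs]{Latin squares and Steiner triple systems in randomly perturbed hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider designs whose blocks must come from the union of a dense hypergraph and a sparse random one. Let $n\equiv1,3\pmod 6$, and take any $n$-vertex $3$-uniform hypergraph in which each pair lies in at least $\alpha n$ triples. We prove that adding every other triple with probability $C/n$, where $C=C(\alpha)$, asymptotically almost surely creates a Steiner triple system. We prove the corresponding statement for Latin squares of every order.

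Both bounds are optimal up to the value of $C$ when $0<\alpha\le3/5$. They remove the logarithm from the threshold $\log n/n$ that Keevash and, independently, Jain and Pham established in the purely random model.
\end{abstract}

\maketitle

\section{Introduction and main result}

A basic question in design theory is whether a design still exists when only some of the possible blocks may be used. We study it for the two classical designs with blocks of size three. A \emph{Steiner triple system} on $n$ points is a family of triples covering every pair exactly once, that is, a decomposition of $K_n$ into triangles. One exists if and only if $n\equiv1,3\pmod6$. A \emph{Latin square} of order $n$ is a decomposition of $K_{n,n,n}$ into triangles, where the three parts stand for rows, columns and symbols. The permitted triples may be given by a degree condition, at random, or by a combination of the two.

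On the deterministic side, Andr\'en, Casselgren and \"Ohman~\cite{ACO} confirmed a conjecture of H\"aggkvist~\cite{Hag}: a Latin square can be found whenever each edge of $K_{n,n,n}$ lies in at least $(1-c)n$ permitted triangles, for a small absolute constant $c>0$. Lee~\cite{Lee} showed that, for large $n\equiv1,3\pmod 6$, a Steiner triple system can be found when each pair lies in at least $0.88n$ permitted triples. Zheng~\cite{Zheng} subsequently lowered this constant.

Suppose instead that each triple is permitted independently with probability $p$. We say that an event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. Since every pair must lie in a permitted triple, $p$ has to be of order at least $\log n/n$. Sah, Sawhney and Simkin~\cite{SSS} proved that $n^{-1+o(1)}$ suffices, and Kang, Kelly, K\"uhn, Methuku and Osthus~\cite{KKKMO} improved this to $O(\log^2n/n)$. The remaining gap was closed soon afterwards.

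\begin{theorem}[Keevash~\cite{Kee}, Jain and Pham~\cite{JP}]\label{thm:random}
There is $C>0$ such that, for $p\ge C\log n/n$, the permitted triples a.a.s.\ contain a Latin square of order $n$, respectively a Steiner triple system of order $n\equiv1,3\pmod6$.
\end{theorem}

The \emph{randomly perturbed} model of Bohman, Frieze and Martin~\cite{BFM} lies between these settings. One starts from an arbitrary host of small positive minimum degree density and adds random edges. For many spanning structures the host saves a logarithmic factor. This is known for factors in graphs, by Balogh, Treglown and Wagner~\cite{BTW}, and for perfect matchings in hypergraphs, by Krivelevich, Kwan and Sudakov~\cite{KKS} and Chang, Han, Kohayakawa, Morris and Mota~\cite{CHKMM}. Chang, Han, Morris and Sun~\cite{CHMS} recently proved it for a range of hypergraph clique factors. The saving is not automatic: B\"ottcher, Parczyk, Sgueglia and Skokan~\cite{BPSS} showed that the perturbed threshold for a triangle factor at minimum degree $n/3$ does carry a logarithm.

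These results concern covering vertices, whereas a design has to cover pairs. It is a perfect matching in an auxiliary hypergraph whose vertices are the pairs, but that hypergraph is sparse, so the results above do not apply. To our knowledge, nothing better than Theorem~\ref{thm:random} was available for hosts of small density. We determine the order of the threshold for both designs.

\begin{theorem}\label{thm:sts}
For every $\alpha>0$ there is $C>0$ with the following property. Let $n\equiv1,3\pmod6$, and let $\cG$ be an $n$-vertex $3$-uniform hypergraph in which every pair lies in at least $\alpha n$ triples. If each triple is added independently with probability $p\ge C/n$, then the result a.a.s.\ contains a Steiner triple system on all $n$ vertices.
\end{theorem}

\begin{theorem}\label{thm:latin}
For every $\alpha>0$ there is $C>0$ with the following property. Give each cell of an $n\times n$ array a list of at least $\alpha n$ symbols from $\{1,\dots,n\}$, so that every symbol is in at least $\alpha n$ lists of each row and of each column. If each symbol is added to each list independently with probability $p\ge C/n$, then a.a.s.\ some Latin square takes all its entries from the lists.
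\end{theorem}

We treat the two problems together. From now on, $K$ is either $K_n$ with $n\equiv1,3\pmod 6$, or $K_{n,n,n}$. An \emph{$\alpha$-host} is a family $\cG$ of triangles of $K$ such that each edge of $K$ lies in at least $\alpha n$ of them. The random family $\cR(K,p)$ contains each triangle of $K$ independently with probability $p$. Theorems~\ref{thm:sts} and~\ref{thm:latin} are the two cases of the following statement.

\begin{theorem}[Main result]\label{thm:main}
For every $\alpha>0$ there is $C>0$ such that, for every $\alpha$-host $\cG$ and $p\ge C/n$, a.a.s.\ $K$ has a decomposition into triangles from $\cG\cup\cR(K,p)$.
\end{theorem}

The following example shows that the order $1/n$ is needed for all $\alpha\le3/5$. Label the vertices with $1,2,3,4$ as evenly as possible, within each part if $K$ is tripartite. Let $Q\subseteq K$ contain all edges whose ends have equal labels, and each other edge independently with probability $0.11$. Let $\cG$ consist of the triangles that use an edge of $Q$. By Chernoff's inequality we can fix $Q$ so that $e(Q)\le(0.3325+o(1))e(K)$ and each edge of $K$ lies in at least
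\[
\big(\tfrac12+\tfrac12(1-0.89^2)-o(1)\big)n>\tfrac35n
\]
members of $\cG$. A decomposition has $e(K)/3$ triangles, and at most $e(Q)$ of them belong to $\cG$. So it needs at least $0.0008\,e(K)$ random triangles, while for $p\le1/(1000n)$ there are a.a.s.\ fewer than $0.0004\,e(K)$. Table~\ref{tab} summarises the situation.

\begin{table}[htbp]
\centering
\begin{tabular}{||c||c|c|c|c||}
\hline
$\alpha$ & $\alpha=0$ & $0<\alpha\le3/5$ & $\alpha>3/5$ & $\alpha$ close to $1$\\
\hline\hline
$p$ & $n^{-1}\log n$ & $n^{-1}$ & $O(n^{-1})$ & $0$\\
\hline
\end{tabular}
\medskip
\caption{The threshold for a triangle decomposition of $K$ from an $\alpha$-host and $\cR(K,p)$.}\label{tab}
\end{table}

Our construction resembles the way triangles are built in~\cite{BPSS}. There, a random edge is kept only if its ends have many common neighbours in the dense graph. Such edges are selected by a random greedy process, whose steps can be compared with independent trials whatever the history, and the dense graph then supplies the rest of each triangle. Our setting is one dimension higher. A random triangle is kept only if it produces two vertices whose links in the host overlap substantially, and the host then supplies the missing faces of an octahedron. This lets us simulate any sparse prescribed family of triangles (Lemma~\ref{lem:booster}).

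The family we simulate is an absorber. For $K_n$ it comes from the refined absorption theorem of Delcourt and Postle~\cite{DP}, and for $K_{n,n,n}$ we construct one directly. The strategy of replacing every clique of such an absorber by a private \emph{booster} is due to Delcourt, Kelly and Postle~\cite{DKP}. The new point is that boosters can be found with an arbitrary dense host and $p=O(1/n)$.

\subsection*{Organisation}
Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from an Absorbing Theorem and a Covering Theorem. Section~\ref{sec:tools} collects tools, and Section~\ref{sec:overview} explains the strategy and states three main lemmas. The two theorems are proved in Sections~\ref{sec:absorb} and~\ref{sec:cover}, and the lemmas in Section~\ref{sec:aux}. Section~\ref{sec:concluding} contains open problems, and Appendix~\ref{s:app} some routine proofs.

\subsection*{Notation}
We write $V=V(K)$ and identify graphs with their edge sets. For an edge $uv$ of $K$, let $K(uv)$ be the set of common neighbours of $u$ and $v$ in $K$, and let $N(uv)$ be the set of $z$ with $uvz\in\cG$. A \emph{packing} is a family of edge-disjoint triangles. An \emph{$\cH$-decomposition} of a graph is a partition of its edges into triangles from $\cH$.

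A graph $L\subseteq K_n$ is \emph{divisible} if its degrees are even and $3\mid e(L)$. A graph $L\subseteq K_{n,n,n}$ is \emph{divisible} if every vertex has equally many neighbours in the two other parts. Triangles and $K$ are divisible. Divisibility is preserved by edge-disjoint unions and by removing a divisible subgraph.

A \emph{flow} in a multigraph with a fixed reference orientation is an integer function on its edges. It is a \emph{unit flow} if its values lie in $\{-1,0,1\}$, and a \emph{circulation} if the net outflow at every vertex is zero. We write $a\ll b$ when $a$ is chosen sufficiently small in terms of $b$. Throughout, $n$ is large, and a.a.s.\ statements are uniform in the deterministic objects involved.

\section{Absorbing, covering and proof of the main result}\label{sec:main}

Our first theorem says that any sparse graph $X$ can be equipped with an absorber that deals with all its divisible subgraphs.

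\begin{theorem}[Absorbing Theorem]\label{thm:absorb}
For all $\alpha,\sigma>0$ there is $\rho>0$ such that the following holds. Let $\cG$ be an $\alpha$-host, let $X\subseteq K$ have $\Delta(X)\le\rho n$, and let $\cR\sim\cR(K,12/n)$. Then a.a.s.\ there is $A\subseteq K\setminus X$ with $\Delta(A)\le\sigma n$ such that $A\cup L$ has a $(\cG\cup\cR)$-decomposition for every divisible $L\subseteq X$.
\end{theorem}

The second provides a graph $X$ with whose help all other edges can be covered.

\begin{theorem}[Covering Theorem]\label{thm:cover}
For all $\alpha,\rho>0$ there is $C>0$ such that, for every $\alpha$-host $\cG$, there is a divisible $X\subseteq K$ with $\Delta(X)\le\rho n$ and the following property. If $\Gamma\subseteq K\setminus X$ is divisible and $\Delta(K\setminus\Gamma)\le n/300$, then a.a.s.\ $\cG\cup\cR(K,C/n)$ contains a packing in $\Gamma\cup X$ that covers $\Gamma$.
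\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho\le1/600$ be given by Theorem~\ref{thm:absorb} for $\alpha$ and $\sigma=1/600$. Let $C'$ and $X$ be given by Theorem~\ref{thm:cover} for $\alpha$ and $\rho$, and put $C=C'+12$. We may assume that $\cR(K,p)$ contains independent families $\cR_1\sim\cR(K,12/n)$ and $\cR_2\sim\cR(K,C'/n)$.

Reveal $\cR_1$ and take the graph $A$ from Theorem~\ref{thm:absorb}. The case $L=\emptyset$ shows that $A$ is divisible. Hence $\Gamma=K\setminus(X\cup A)$ is divisible, and $\Delta(K\setminus\Gamma)\le n/300$. Now reveal $\cR_2$. A.a.s.\ $\cG\cup\cR_2$ contains a packing in $\Gamma\cup X$ covering $\Gamma$. The graph $L\subseteq X$ of edges of $\Gamma\cup X$ left uncovered is divisible, so $A\cup L$ has a $(\cG\cup\cR_1)$-decomposition. Together with the packing, this decomposes $K$.
\end{proof}

\section{Tools}\label{sec:tools}

We use Chernoff's inequality in the following form~\cite{JLR}: a binomial variable with mean $\mu$ differs from $\mu$ by at least $\xi\mu$, where $0<\xi<1$, with probability at most $2e^{-\xi^2\mu/3}$.

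A hypergraph is \emph{linear} if any two edges share at most one vertex. The next result is due to Pippenger and Spencer~\cite{PS}; see~\cite{Kahn} for the version that assumes only a maximum degree bound.

\begin{theorem}\label{thm:PS}
For every $\xi>0$ and all sufficiently large $D$, the edges of any linear $3$-uniform hypergraph with maximum degree at most $D$ can be partitioned into at most $(1+\xi)D$ matchings.
\end{theorem}

For Steiner triple systems we need the triangle case of the refined absorption theorem.

\begin{theorem}[Delcourt and Postle~\cite{DP}]\label{thm:DP}
There is $c\ge1$ such that the following holds for every $X\subseteq K_n$ with $\Delta(X)\le n/c$. There are a graph $A\subseteq K_n\setminus X$ with $\Delta(A)\le c\max\{\Delta(X),\sqrt n\log n\}$ and a family $\cF$ of triangles of $X\cup A$ such that each edge lies in at most $c$ members of $\cF$, and $A\cup L$ has an $\cF$-decomposition for every divisible $L\subseteq X$.
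\end{theorem}

The remaining three tools are proved in Appendix~\ref{s:app}. The first records two standard facts about flows.

\begin{lemma}\label{lem:flow}
\begin{enumerate}[label=\upshape(\roman*)]
\item There is a constant $D_0$ such that every finite set $W$ carries a graph of maximum degree at most $D_0$ in which each $b\colon W\to\{-1,0,1\}$ with sum zero is the net outflow of a unit flow. We call such a graph a \emph{router} on $W$.
\item A circulation whose values are at most $t\in\mathbb N$ in absolute value is a sum of $t$ unit circulations.
\end{enumerate}
\end{lemma}

The second lets us build configurations with abstract extra vertices and place these in $V$ afterwards.

\begin{lemma}[Folding Lemma]\label{lem:fold}
For all $k\in\mathbb N$ and $\beta,\sigma>0$ there is $\delta>0$ such that the following holds. Let $H$ be a graph on $V$ and at most $\delta n^2$ \emph{new} vertices. Suppose that each vertex of $V$ has degree at most $\delta n$, and that each new vertex has degree at most $k$ and a list of at least $\beta n$ vertices of $V$. Then there is a map $V(H)\to V$ that fixes $V$, sends each new vertex into its list, and takes the edges of $H$ bijectively to the edges of a simple graph of maximum degree at most $\sigma n$.
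\end{lemma}

The third gives fractional decompositions with small weights. Its proof follows the perturbation approach of Bowditch and Dukes~\cite{BD}.

\begin{lemma}\label{lem:frac}
If $\Gamma\subseteq K$ is divisible and $\Delta(K\setminus\Gamma)\le n/300$, then the triangles $T$ of $\Gamma$ can be given weights $\omega(T)\in[0,2/n]$ so that the weights at each edge of $\Gamma$ sum to $1$.
\end{lemma}

\section{Proof overview and main lemmas}\label{sec:overview}

\subsection{Absorbing}
We first ignore the question of which triangles are permitted, and construct an absorber that uses few triangles at each vertex.

\begin{lemma}[Template Lemma]\label{lem:template}
For every $\gamma>0$ there is $\rho>0$ such that the following holds for every $X\subseteq K$ with $\Delta(X)\le\rho n$. There are $A_0\subseteq K\setminus X$ and a family $\cF$ of triangles of $X\cup A_0$ such that $\Delta(X\cup A_0)\le\gamma n$, each vertex lies in at most $\gamma n$ members of $\cF$, and $A_0\cup L$ has an $\cF$-decomposition for every divisible $L\subseteq X$.
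\end{lemma}

The members of $\cF$ need not be permitted, so we attach to each of them a gadget that can take over its role.

\begin{definition}
Let $\cH$ be a family of triangles and $T$ a triangle of $K$. An \emph{$\cH$-booster} for $T$ is a graph $B\subseteq K\setminus T$ such that both $B$ and $B\cup T$ have $\cH$-decompositions.
\end{definition}

The next lemma is the core of the proof.

\begin{lemma}[Booster Lemma]\label{lem:booster}
For all $\alpha,\sigma>0$ there is $\gamma>0$ such that the following holds. Let $\cG$ be an $\alpha$-host, let $J\subseteq K$ have $\Delta(J)\le\gamma n$, and let $\cF$ be a family of triangles of $J$ with at most $\gamma n$ members at each vertex. Let $\cR\sim\cR(K,12/n)$. Then a.a.s.\ there are pairwise edge-disjoint graphs $B_T\subseteq K\setminus J$, for $T\in\cF$, such that $B_T$ is a $(\cG\cup\cR)$-booster for $T$ and $\Delta(\bigcup_TB_T)\le\sigma n$.
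\end{lemma}

A booster for $T$ can be obtained from an octahedron with face $T$ whose other seven faces are permitted. This has three new vertices, so at $p=O(1/n)$ we can afford only three random faces. The other four must come from the host. They do so if the octahedron has two opposite vertices with overlapping links, and for most triangles this can be arranged with constant probability. To handle every triangle, we first use the host to trade $T$ for four triangles that we are free to move.

\subsection{Covering}
The random triangles cover nearly everything on their own.

\begin{lemma}\label{lem:almost}
For every $\eps>0$ there is $C>0$ such that the following holds. If $\Gamma\subseteq K$ is divisible and $\Delta(K\setminus\Gamma)\le n/300$, then a.a.s.\ $\cR(K,C/n)$ contains a packing in $\Gamma$ that misses at most $\eps n^2$ edges of $\Gamma$.
\end{lemma}

A further round of random triangles makes the maximum degree of the leftover small. The host then assigns to each leftover edge a third vertex, joined to it by two edges of $X$.

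\section{Proof of the Absorbing Theorem}\label{sec:absorb}

\begin{proof}[Proof of Theorem~\ref{thm:absorb}]
Let $\gamma\le\sigma/2$ be given by Lemma~\ref{lem:booster} for $\alpha$ and $\sigma/2$, and let $\rho$ be given by Lemma~\ref{lem:template} for $\gamma$. Given $X$, fix $A_0$ and $\cF$ as in Lemma~\ref{lem:template}. By Lemma~\ref{lem:booster} with $J=X\cup A_0$, we a.a.s.\ obtain boosters $B_T$ for all $T\in\cF$. Put $A=A_0\cup\bigcup_TB_T$, so that $\Delta(A)\le\sigma n$.

Let $L\subseteq X$ be divisible, and let $\cF_L\subseteq\cF$ decompose $A_0\cup L$. Then $A\cup L$ is the edge-disjoint union of the graphs $B_T\cup T$ for $T\in\cF_L$ and the graphs $B_T$ for $T\in\cF\setminus\cF_L$. Each of these has a $(\cG\cup\cR)$-decomposition.
\end{proof}

\section{Proof of the Covering Theorem}\label{sec:cover}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Choose $1/C\ll\eps\ll\eps_1\ll\rho_0\ll\alpha,\rho$, and put $\beta=\alpha\rho_0^2/2$. Call two disjoint vertex sets \emph{joined} if all pairs between them are edges of $K$. Keep each edge of $K$ independently with probability $\rho_0$. By Chernoff's inequality and a union bound, we can fix an outcome $X_0$ with $\Delta(X_0)\le3\rho_0n$ and the following properties.
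\begin{enumerate}[label=(X\arabic*)]
\item\label{X1} For each $uv\in K$, at least $\beta n$ vertices $z\in N(uv)$ satisfy $uz,vz\in X_0$.
\item\label{X2} Between any two joined sets of size at least $\eps_1n$ there are at least $\rho_0\eps_1^2n^2/2$ edges of $X_0$.
\end{enumerate}
For each $uv\in X_0$ add a new vertex adjacent to $u$ and $v$, with list $K(uv)$. Lemma~\ref{lem:fold} turns the result into a graph $X$ with $X_0\subseteq X\subseteq K$ and $\Delta(X)\le\rho n$. It is an edge-disjoint union of triangles, and hence divisible.

Now let $\Gamma$ be as in the theorem. We use two independent families $\cR',\cR''\sim\cR(K,C/(2n))$ contained in $\cR(K,C/n)$.

\textbf{Covering most edges.}
By Lemma~\ref{lem:almost}, a.a.s.\ $\cR'$ contains a packing in $\Gamma$ whose leftover $L_0\subseteq\Gamma$ has at most $\eps n^2$ edges. The graph $L_0$ is divisible.

\textbf{Lowering the degrees.}
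Call a vertex \emph{heavy} if its degree in $L_0$ is at least $\eps_1n$, and \emph{light} otherwise. The number $h$ of heavy vertices is at most $2\eps n/\eps_1\le\rho_0\eps_1^2n/20$. We process the heavy vertices in turn, each using a matching of $X_0$.

Consider a heavy vertex $x$. At most $3nh/2$ edges of $X_0$ have been used so far. By~\ref{X2}, at least $\rho_0\eps_1^2n^2/4$ unused edges of $X_0$ lie between any two joined sets of size at least $\eps_1n$. Reveal the triangles of $\cR''$ formed by $x$ and two light vertices; none of them has been examined before. Call an unused edge $uv\in X_0$ \emph{suitable} if $u,v$ are light $L_0$-neighbours of $x$ and $xuv\in\cR''$. With probability at least
\[
1-2^{6n}\exp\big(-C\rho_0\eps_1^2n/8\big)\ge1-e^{-n},
\]
there is a suitable edge between any two joined sets of at least $\eps_1n$ light $L_0$-neighbours of $x$. So a.a.s.\ this holds for every heavy vertex.

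As $L_0$ is divisible, the $L_0$-neighbourhood of $x$ splits into two joined sets of equal size. Take a maximal matching of suitable edges between them, and add the corresponding triangles at $x$ to the packing. On one side fewer than $\eps_1n$ light vertices remain unmatched, so at most $2(\eps_1n+h)$ edges of $L_0$ at $x$ remain uncovered. The triangles chosen for different heavy vertices are edge-disjoint.

Let $L_1\subseteq L_0$ be the graph that is still uncovered, and let $X'\subseteq X_0$ be the graph of used edges. Then $\Delta(L_1)\le3\eps_1n$ and $\Delta(X')\le h\le\eps_1n$.

\textbf{Completing the packing.}
Start from $L_1\cup X'$. For each $uv\in L_1$ add a new vertex adjacent to $u$ and $v$, whose list is the set of vertices in~\ref{X1}. Since $\eps_1\ll\beta$, Lemma~\ref{lem:fold} applies. It extends the edges of $L_1$ to edge-disjoint triangles of $\cG$ whose other edges lie in $X_0\setminus X'$. Adding these triangles gives the required packing.
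\end{proof}

\section{Proof of the auxiliary lemmas}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:booster}}
Consider an octahedron $K_{2,2,2}\subseteq K$ with a face $T$. Its eight faces split into two classes of four, and each class decomposes the octahedron. This gives the following rule.
\begin{enumerate}
\item[$(*)$] Suppose that the seven faces other than $T$ have $\cH$-boosters, edge-disjoint from one another and from the octahedron. Then these boosters, together with the nine edges of the octahedron outside $T$, form an $\cH$-booster for $T$.
\end{enumerate}
Indeed, the three other faces in the class of $T$ partition those nine edges, and the four faces in the other class partition all twelve. Note that the empty graph is a booster for any member of $\cH$.

We shall look for boosters one at a time, revealing only a little of $\cR$ in each attempt. The use of pairs of vertices with many common neighbours resembles the auxiliary graph in~\cite{BPSS}; similar pairs are used in~\cite{CHMS}.

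\begin{proof}[Proof of Lemma~\ref{lem:booster}]
We may assume $\alpha\le1$. Set
\[
t=\lceil2/\alpha^2\rceil,\qquad\eta=\frac{\alpha}{10t^2},\qquad\theta=\Big(\frac{\eta^3}{64}\Big)^4 .
\]
We may also assume $\sigma\le\eta/100$. Choose $\gamma\ll\sigma,\theta$ and put $m=\lceil2\gamma n/\theta\rceil$.

\textbf{Twins.}
For $bc\in K$, call distinct $a,a'\in K(bc)$ \emph{twins over $bc$} if
\[
|N(ab)\cap N(a'b)|\ge\eta n\qquad\text{and}\qquad|N(ac)\cap N(a'c)|\ge\eta n .
\]
A vertex of $K(bc)$ is \emph{lonely over $bc$} if it has fewer than $\eta n$ twins over $bc$.

\begin{claim}\label{cl:lonely}
For each $bc\in K$, at most $\alpha n/10$ vertices are lonely over $bc$.
\end{claim}

\begin{proof}
The sets $N(ab)\times N(ac)$, for $a\in K(bc)$, have size at least $\alpha^2n^2$ and lie in a common set of size $n^2$. For two vertices that are not twins, these sets share fewer than $\eta n^2$ elements. As $t\alpha^2-\binom t2\eta>1$, any $t$ vertices of $K(bc)$ include two twins. Selecting lonely vertices greedily, and discarding the twins of each, shows that there are at most $t(\eta n+1)\le\alpha n/10$ of them.
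\end{proof}

\textbf{Labels.}
For each ordered pair $(u,v)$ with $uv\in K$, take two random subsets of $K(uv)$, each containing every vertex with probability $1/n$, with all choices independent. Consider the triangles $uvz$ with $z$ in one of the sets belonging to $(u,v)$. Each triangle has twelve chances to arise, and different triangles arise independently. So we may couple these sets with $\cR$ in such a way that all these triangles belong to $\cR$.

Let $\mu(u,v)$ be a uniformly random element of the first set, and let $\lambda(u,v)$ be a uniformly random ordered pair of distinct elements of the second. A label is blank if its set is too small. All labels are independent. Since $1-1/e>1/2$ and $1-2/e>1/4$, symmetry gives
\begin{equation}\label{eq:labels}
\mathbb P[\mu(u,v)=z]\ge\frac1{2n}\qquad\text{and}\qquad\mathbb P[\lambda(u,v)=(z,z')]\ge\frac1{4n^2}
\end{equation}
for all distinct $z,z'\in K(uv)$.

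\textbf{The process.}
We maintain a graph $U$ on $V$ of \emph{spent} pairs, starting with $U=J$. We go through the triangles $T=xyz$ of $\cF$, and for each we make attempts until one succeeds. The vertices $x,y,z$ are the \emph{roots} of these attempts. We abort if some vertex is about to be a root for the $(m+1)$st time.

The \emph{participants} of an attempt are its roots and the vertices recruited during it. A vertex is \emph{busy} if its degree in $U$ is at least $\sigma n/2$. It is \emph{fresh} if it is not busy, is not a participant, and has no neighbour in $U$ among the current participants. An attempt runs as follows.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Recruit a fresh $z'\in N(xy)$. Next recruit a fresh $y'\in N(xz)$ that is not lonely over $xz'$. Then recruit a fresh $x'\in N(yz)$ that is not lonely over any of $yz'$, $y'z$ and $y'z'$.
\item\label{A2} Perform steps (a) and (b) for each of
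\[
(a,b,c)=(y',x,z'),\quad(x',y,z'),\quad(x',y',z),\quad(x',y',z').
\]
\begin{enumerate}[label=(\alph*)]
\item Reveal $\mu(b,c)$. If it is a fresh twin $a'$ of $a$ over $bc$, recruit $a'$. Otherwise the attempt fails.
\item Let $\cW$ be the set of pairs $(w,w')$ of distinct fresh vertices with
\[
w\in N(ab)\cap N(a'b),\qquad w'\in N(ac)\cap N(a'c),\qquad ww'\notin U.
\]
For these pairs in turn, ask whether $\lambda(w,w')=(a,a')$. At the first positive answer, stop asking and recruit $w$ and $w'$. If there is none, the attempt fails.
\end{enumerate}
\end{enumerate}
When an attempt ends, whether or not it succeeds, all pairs of its participants are added to $U$. There are at most $18$ participants.

\textbf{A successful attempt gives a booster.}
For each $(a,b,c)$ in~\ref{A2}, consider the octahedron with opposite pairs $aa'$, $bw'$ and $cw$. Its faces $a'bc$, $aww'$ and $a'ww'$ lie in $\cR$. Its faces $abw$, $a'bw$, $acw'$ and $a'cw'$ lie in $\cG$. By $(*)$, its nine edges outside $abc$ form a booster for $abc$. Each of these edges contains $a'$, $w$ or $w'$.

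Now consider the octahedron with opposite pairs $xx'$, $yy'$ and $zz'$. Its faces $x'yz$, $xy'z$ and $xyz'$ lie in $\cG$. Its other four faces different from $T$ have just received boosters, edge-disjoint from one another and from this octahedron. So $(*)$ gives a booster $B_T$ for $T$.

The edges of $B_T$ were outside $U$ before the attempt and are in $U$ after it. Hence the boosters are pairwise edge-disjoint and avoid $J$.

\begin{claim}\label{cl:degree}
At all times $\Delta(U)\le\sigma n$, and at most $20\sigma n$ vertices are not fresh.
\end{claim}

\begin{proof}
An attempt raises the degree of each participant by at most $17$. A vertex is recruited only when it is not busy, and it is a root at most $m$ times. So its degree never exceeds $\sigma n/2+17+17m\le\sigma n$.

There are at most $nm$ attempts in total, so $e(U)\le3\gamma n^2/2+\binom{18}2nm$. The number of busy vertices is therefore at most $4e(U)/(\sigma n)\le\sigma n$. Thus at most $\sigma n+18+18\sigma n\le20\sigma n$ vertices are not fresh.
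\end{proof}

\begin{claim}\label{cl:success}
Conditioned on any history, an attempt succeeds with probability at least $\theta$.
\end{claim}

\begin{proof}
Step~\ref{A1} can always be carried out, by Claims~\ref{cl:lonely} and~\ref{cl:degree}, because $3\alpha/10+20\sigma<\alpha$.

Consider step (a). The pair $bc$ contains a recruited vertex, so it was not spent when the attempt began. The four pairs $bc$ of this attempt are distinct. Hence $\mu(b,c)$ has not been revealed before. As $a$ is not lonely over $bc$, it has at least $\eta n-20\sigma n\ge\eta n/2$ fresh twins. By~\eqref{eq:labels}, the step succeeds with probability at least $\eta/4$.

Consider step (b). We have $|\cW|\ge(\eta n-20\sigma n)(\eta n-21\sigma n-1)\ge\eta^2n^2/2$. For $(w,w')\in\cW$, the pair $ww'$ is an edge of $K$ and $a,a'\in K(ww')$. No earlier question about $\lambda(w,w')$ had a positive answer, since otherwise $ww'$ would be spent or $w$ would be a participant. No earlier search was for the value $(a,a')$, since $a'$ was fresh when it was recruited.

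Each question concerns a single label. So, given the history, the labels of the pairs in $\cW$ are independent, and each is conditioned only to avoid some values other than $(a,a')$. By~\eqref{eq:labels}, each of them equals $(a,a')$ with probability at least $1/(4n^2)$. The step therefore succeeds with probability at least $1-e^{-\eta^2/8}\ge\eta^2/16$. Multiplying over the four triples $(a,b,c)$ gives $\theta$.
\end{proof}

Suppose that the process aborts because of a vertex $v$. Then $v$ was a root of $m$ attempts, and fewer than $\gamma n$ of them succeeded, since $v$ lies in at most $\gamma n$ members of $\cF$. By Claim~\ref{cl:success}, this has probability at most
\[
\mathbb P[\operatorname{Bin}(m,\theta)<\gamma n]=e^{-\Omega(n)} .
\]
A union bound over $v$ shows that a.a.s.\ every $T\in\cF$ receives a booster. All boosters lie in $U$, so Claim~\ref{cl:degree} gives the degree bound.
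\end{proof}

\subsection{Proof of Lemma~\ref{lem:template}}
For $K=K_n$ the lemma follows at once from Theorem~\ref{thm:DP}. In the tripartite case we direct the edges of $K$ cyclically, $V_1\to V_2\to V_3\to V_1$. A divisible subgraph is then a unit circulation. We first write every such circulation in $X$ as a signed sum of short cycles from a fixed sparse family, and then remove the signs. The paths used for this play the role of the fake edges in~\cite{DP}, and the last gadget is a version of the transformers of Barber, K\"uhn, Lo and Osthus~\cite{BKLO}.

\begin{proof}[Proof of Lemma~\ref{lem:template} for $K=K_{n,n,n}$]
Choose $\delta\ll\gamma$ and put $\rho=\delta^3$. All constants implicit in $O(\cdot)$ are absolute. We regard a cycle with a chosen direction of traversal as a unit circulation.

\begin{claim}\label{cl:cells}
There are a loopless multigraph $M\supseteq X$ on $V$ with $\Delta(M)=O(\delta n)$, and a family of cycles of length $2$ or $3$ in $M$, called \emph{cells}, with the following properties. Each edge of $M$ lies in $O(1)$ cells. Every divisible $L\subseteq X$ can be written as $\sum_fc_ff$, where $f$ ranges over the cells and $c_f\in\{-1,0,1\}$.
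\end{claim}

\begin{proof}
Colour the edges of $X$ properly with $d=\lceil2\delta^3n\rceil$ colours. Partition $V$ into $g=\lceil1/\delta\rceil$ sets $I_1,\dots,I_g$, each of size at most $t=\lceil3\delta n\rceil$. For each colour $c$ and each pair $\{i,j\}$, with $i=j$ allowed, choose a \emph{hub} $h(c,\{i,j\})\in V\setminus(I_i\cup I_j)$. There are at most $g^2d=O(\delta n)$ hubs, so we can choose them distinct. Choose also a set $Z$ of $t$ vertices that are not hubs.

Let $W_i$ be the set of hubs whose pair contains $i$, and let $Y_i$ be a router on $W_i$. Let $Y$ be the multigraph on the hubs formed by all the $Y_i$, so that $\Delta(Y)\le2D_0$. The multigraph $M$ consists of $X$ and the following edges, all regarded as distinct:
\begin{itemize}
\item for each $i$ and $x\in I_i$, a \emph{spoke} $xh$ for every $h\in W_i$, and a parallel copy $e_x$ of every edge $e$ of $Y_i$;
\item for each $s\in Z$, a spoke $sh$ for every hub $h$, and a parallel copy $e^s$ of every edge $e$ of $Y$.
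\end{itemize}
Then $\Delta(M)=O(\delta n)$. Copies of an edge are oriented like that edge. There are four types of cells.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} For $xy\in X$ of colour $c$, with $x\in I_i$ and $y\in I_j$, the triangle formed by $xy$ and the spokes from $x$ and $y$ to $h(c,\{i,j\})$.
\item\label{C2} Each copy $e_x$, together with the two spokes from $x$ to its ends.
\item\label{C3} Each copy $e^s$, together with the two spokes from $s$ to its ends.
\item\label{C4} For each edge $e$ of $Y$, fix a router on the set of all copies of $e$. Any two copies adjacent in this router form a cell of length $2$.
\end{enumerate}
Cells of the first three types are traversed along their non-spoke edge. Each edge of $M$ lies in at most $2D_0+1$ cells.

Let $L\subseteq X$ be divisible. We reduce it to zero by subtracting cells, and what remains is always a circulation.

First subtract the cells~\ref{C1} of the edges of $L$. This replaces each arc $x\to y$ of $L$ by a path $x\to h\to y$. Since the colouring is proper, the result is a unit flow on the spokes of the first kind. For $x\in I_i$ and $h\in W_i$, let $b_x(h)$ be the flow from $x$ to $h$ along the spoke of $x$. Then $\sum_hb_x(h)=0$, because $x$ has equal in- and out-degree in $L$.

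Next, for each $x\in I_i$, take a unit flow $\varphi_x$ in $Y_i$ with net outflow $b_x$. Subtract the cell~\ref{C2} of each $e_x$ with coefficient $\varphi_x(e)$. This clears the spokes of $x$ and leaves the value $-\varphi_x(e)$ on $e_x$.

Adding up the values on the copies of each edge now gives a circulation $\Phi$ on $Y$, with values at most $t$ in absolute value. By Lemma~\ref{lem:flow}(ii), we can write $\Phi=\sum_{s\in Z}\Phi_s$ with unit circulations $\Phi_s$. Subtract the cell~\ref{C3} of each $e^s$ with coefficient $\Phi_s(e)$. The contributions to the spokes of $s$ cancel, since $\Phi_s$ is a circulation.

What remains is supported on the copies of edges of $Y$. For each edge $e$ of $Y$, the values on its copies lie in $\{-1,0,1\}$ and sum to zero. They are thus the net outflow of a unit flow in the router on these copies. Subtracting the cells~\ref{C4} with the coefficients given by that flow leaves zero.
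\end{proof}

\textbf{Removing the signs.}
We build a tripartite graph on $V$ and some new vertices, with edges directed cyclically as in $K$. A \emph{wire} from $u\in V$ to $v\in V$ is a directed path from $u$ to $v$ whose inner vertices are new and private to it. Whatever the parts of $u$ and $v$, we can give it length $2$, $3$ or $4$.

For each cell $f$ we add two directed cycles $C_f^+$ and $C_f^-$. The first is obtained from $f$ by replacing each edge with a wire in the direction of traversal. The second is obtained in the same way from the reverse of $f$. We say that each wire \emph{lies along} the edge of $M$ it replaces, and that an edge of $X$ lies along itself. A \emph{piece} is either one of the cycles $C_f^\pm$, or a cycle formed by two oppositely directed objects lying along the same edge of $M$. Each piece is a directed cycle of length $3j$ with $j\le4$, and each edge lies in $O(1)$ pieces.

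For every divisible $L\subseteq X$, the union of $L$ and all wires can be partitioned into pieces. To see this, write $L=\sum_fc_ff$ as in Claim~\ref{cl:cells}. Break up $C_f^-$ into its wires if $c_f=1$, and break up $C_f^+$ if $c_f=-1$. All other cycles $C_f^\pm$ are used as pieces. Along each edge of $M$, the loose wires and the edges of $L$ run equally often in both directions, so they can be paired into pieces.

\textbf{Absorbing the pieces.}
Let $P=u_0u_1\dots u_{3j-1}$ be a piece, with indices modulo $3j$. Take new vertices $v_0,\dots,v_{3j-1}$, which are distinct except that $v_0=v_3=\dots=v_{3j-3}$. Put $v_i$ in the part containing neither $u_i$ nor $u_{i+1}$. Let $A_P$ consist of the edges $u_iv_i$, $u_{i+1}v_i$ and $v_iv_{i+1}$ for all $i$; these edges are distinct. The triangles $u_{i+1}v_iv_{i+1}$ decompose $A_P$. The triangles $u_iu_{i+1}v_i$, together with the $j$ triangles $v_{3i}v_{3i+1}v_{3i+2}$, decompose $A_P\cup P$.

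Let $A_0$ be the union of all wires and all graphs $A_P$, and let $\cF$ consist of all the triangles just listed. For divisible $L\subseteq X$, partition $L$ and the wires into pieces. Decompose $A_P\cup P$ for each piece $P$ of this partition, and $A_P$ for every other piece. This is an $\cF$-decomposition of $A_0\cup L$.

In $X\cup A_0$ there are $O(\delta n^2)$ new vertices, each of degree $O(1)$. The vertices of $V$ have degree $O(\delta n)$, and each edge lies in $O(1)$ members of $\cF$. Apply Lemma~\ref{lem:fold}, with the list of a new vertex being the part of $K$ assigned to it. The resulting map fixes $X$, takes edges injectively to edges of $K$, and so preserves all the decompositions above. As $\delta\ll\gamma$, the images of $A_0$ and $\cF$ satisfy both degree bounds.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:almost}}
We sample triangles according to a fractional decomposition, as in the regularity boosting of Glock, K\"uhn, Lo and Osthus~\cite{GKLO}.

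\begin{proof}[Proof of Lemma~\ref{lem:almost}]
Choose an integer $D$ with $1/D\ll\xi\ll\eps$, and put $C=2D$. Let $\omega$ be given by Lemma~\ref{lem:frac}. Keep each triangle $T$ of $\Gamma$ independently with probability $D\omega(T)\le C/n$. We may assume that the kept triangles belong to $\cR(K,C/n)$. A.a.s.\ there are at least $(D/3-\sqrt D)e(\Gamma)$ of them.

Let $d(e)$ be the number of kept triangles at the edge $e$. It has mean $D$ and variance at most $D$. Hence $S=\sum_{e\in\Gamma}\max\{d(e)-D,0\}$ has mean at most $\sqrt D\,e(\Gamma)$. Changing the decision for one triangle changes $S$ by at most $3$. The Efron--Stein inequality therefore gives $\operatorname{Var}S\le9\sum_TD\omega(T)=3De(\Gamma)$. By Chebyshev's inequality, a.a.s.\ $S\le2\sqrt D\,e(\Gamma)$.

By deleting at most $S$ triangles we can ensure that each edge lies in at most $D$ of those remaining. These form a linear $3$-uniform hypergraph on the edges of $\Gamma$. By Theorem~\ref{thm:PS}, they include a packing that covers at least
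\[
\frac{3(D/3-3\sqrt D)\,e(\Gamma)}{(1+\xi)D}\ge e(\Gamma)-\eps n^2
\]
edges.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}

Theorem~\ref{thm:main} gives the order of the perturbed threshold for both designs when $0<\alpha\le3/5$. We mention three directions that it leaves open.

\subsection{Denser hosts}
Our lower bound uses a host that can supply only a proportion less than $1$ of the blocks. We have not tried to optimise the constant $3/5$. When no such obstruction is present, fewer random triples may suffice.

\begin{problem}
Determine the supremum of those $\alpha$ for which the threshold has order $1/n$, and find the threshold beyond that point.
\end{problem}

\subsection{Sparser hosts}
Our constant $C$ grows quickly as $\alpha\to0$. In $\cR(K,C/n)$, about an $e^{-C}$ fraction of the edges of $K$ lie in no triangle, and these edges have to be covered by the host. This suggests the following interpolation between Theorems~\ref{thm:random} and~\ref{thm:main}.

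\begin{problem}
Does $p=O(\log(2/\alpha)/n)$ suffice for all $\alpha=\alpha(n)$ with $1/n\le\alpha\le1$?
\end{problem}

\subsection{Larger blocks}
An $(n,q,r)$-Steiner system is a family of $q$-subsets of an $n$-set that covers each $r$-set exactly once. The next problem is solved for $r=1$ in~\cite{CHKMM}, and for $(q,r)=(3,2)$ by Theorem~\ref{thm:sts}.

\begin{problem}
Suppose that $n$ satisfies the necessary divisibility conditions, and that every $r$-set lies in at least $\alpha n^{q-r}$ edges of an $n$-vertex $q$-uniform host. Does adding $q$-sets with probability $Cn^{-(q-r)}$, for some $C=C(\alpha,q,r)$, a.a.s.\ create an $(n,q,r)$-Steiner system?
\end{problem}

Our boosters depend on the fact that three random triples can be afforded with three new vertices. We do not know a substitute for them when the blocks are larger.

\appendix

\section{Proof of Lemmas~\ref{lem:flow},~\ref{lem:fold} and~\ref{lem:frac}}\label{s:app}

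\begin{proof}[Proof of Lemma~\ref{lem:flow}]
For (i), take a graph on $W$ of bounded degree in which at least $\min\{|S|,|W\setminus S|\}$ edges leave each $S\subseteq W$. For large $|W|$, a random regular graph of sufficiently large fixed even degree has this property~\cite{Bol}, and for small $|W|$ the complete graph does. Since $|\sum_{w\in S}b(w)|\le\min\{|S|,|W\setminus S|\}$, the integral max-flow min-cut theorem gives the required flow.

For (ii), let $\Phi$ be the circulation. The real-valued function $\Phi/t$ has zero net outflow everywhere. By the integrality theorem for flows, there is a circulation $\Phi_1$ with $\lfloor\Phi/t\rfloor\le\Phi_1\le\lceil\Phi/t\rceil$. It is a unit circulation and $|\Phi-\Phi_1|\le t-1$ on every edge, so we finish by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fold}]
We regard the vertices of $V$ as already placed, and place the new vertices one at a time. A vertex of $V$ is \emph{full} once it has received at least $\sqrt\delta n$ new vertices, and we never use a full vertex. So at most $\sqrt\delta n$ vertices are full, and the image of the graph on the placed vertices always has maximum degree at most $\Delta^*=(\delta+k\sqrt\delta)n+k\le\sigma n$.

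When placing $u$, we avoid the following vertices of its list:
\begin{itemize}
\item the full vertices;
\item the images of the placed neighbours of $u$, and of the placed neighbours of new neighbours of $u$;
\item the vertices adjacent, in the current image graph, to the image of a placed neighbour of $u$.
\end{itemize}
This excludes at most $\sqrt\delta n+k+k^2+k\Delta^*<\beta n$ vertices, so a choice exists. The second rule prevents loops and ensures that the neighbours of any new vertex have distinct images. The third ensures that the edges created at $u$ were not present before.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
Call a real function $f$ on the edges of $K$ \emph{balanced} if $K=K_n$, or if $K$ is tripartite and at each vertex $f$ has equal sums towards the two other parts. Write $\|f\|=\max_e|f(e)|$.

Let $f$ be balanced and supported on $\Gamma$. If $K=K_n$, let $f(v)$ be the sum of $f$ over the edges at $v$, and let $F=\sum_{v\in V}f(v)$. If $K$ is tripartite, let $f(v)$ be half of the sum over the edges at $v$, and let $F$ be the sum of $f(v)$ over one part. By balance, $F$ does not depend on the part. For a triangle $xyz$ of $K$ put
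\[
\psi_f(xyz)=\frac{f(xy)+f(yz)+f(zx)}{n}-\frac{f(x)+f(y)+f(z)}{n^2}+\frac F{n^3}.
\]
Then $|\psi_f|\le7\|f\|/n$. The sum of $\psi_f(xyz)$ over $z\in K(xy)$ is exactly $f(xy)$ in the tripartite case. For $K_n$ it equals
\[
f(xy)-\frac{4f(xy)}n+\frac{3(f(x)+f(y))}{n^2}-\frac{2F}{n^3},
\]
which differs from $f(xy)$ by at most $12\|f\|/n$.

Define $f'(e)=f(e)-\sum_T\psi_f(T)$, where $T$ ranges over the triangles of $\Gamma$ containing $e$. This function is again balanced and supported on $\Gamma$. Each edge of $\Gamma$ lies in at most $2n/300$ triangles of $K$ that are not in $\Gamma$, so
\[
\|f'\|\le\Big(\frac{14}{300}+\frac{12}n\Big)\|f\|\le\frac{\|f\|}{20}.
\]

Let $f_0$ be the indicator function of $\Gamma$, which is balanced since $\Gamma$ is divisible. Put $f_{i+1}=f_i'$ and $\omega=\sum_{i\ge0}\psi_{f_i}$ on the triangles of $\Gamma$. By telescoping, the weights at each edge of $\Gamma$ sum to $1$. The degree assumption gives $|n\psi_{f_0}(T)-1|\le0.02$ for every triangle $T$ of $\Gamma$, while $\sum_{i\ge1}n|\psi_{f_i}(T)|\le7/19$. Hence $0\le\omega(T)\le2/n$.
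\end{proof}

\end{document}
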